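\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[When sections bound hyperbolic volume]{When do lower dimensional sections bound volume in the hyperbolic space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskin showed that the lower dimensional Busemann-Petty problem in $\HH^n$ has a negative answer for sections of dimension $2\le k<n$. We prove that if $k\ge3$, then for every origin-symmetric convex body $L$ there are origin-symmetric convex bodies with smaller central $k$-dimensional sections and arbitrarily large volume. For $k=2$ the same holds if some central section of $L$ has area greater than $2\pi$, and it fails if all of them have area less than $2\pi$. We also find the order of the largest volume allowed by a given bound on the areas of central plane sections.
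\end{abstract}

\maketitle

\section{Introduction}

For origin-symmetric convex bodies $K$ and $L$, write $K\prec_k L$ if
$$\vol_k(K\cap H)\le\vol_k(L\cap H)$$
for all $k$-dimensional planes $H$ through the origin. The lower dimensional Busemann-Petty problem is to decide whether this forces $\vol_n(K)\le\vol_n(L)$. In $\RR^n$ it does not for $3<k<n$, by Bourgain and Zhang \cite{BZ}. It does for $k=2,3$, by a recent preprint of Lin, Liu and Xiong \cite{LLX}. The Euclidean failure is limited: the inequality always holds up to a factor depending on $n$. For hyperplanes the factor is absolute, by the solution of the slicing problem due to Klartag and Lehec \cite{KL}.

In the hyperbolic space Yaskin found counterexamples for hyperplanes \cite{Y1}, and then for every $2\le k<n$ \cite{Y2}. Dann \cite{D} treated the complex hyperbolic space. In \cite{Y2} the body $L$ is specially constructed and $K$ is a small perturbation of it. Here we fix an arbitrary $L\subset\HH^n$ and ask whether its sections give any bound on the volume of $K$. In other words, is
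$$W_k(L)=\sup\{\vol_n(K):\ K\prec_kL\}$$
finite?

We prove that $W_k(L)=\infty$ for every $L$ and every $3\le k<n$. In fact, there is a convex set of infinite volume whose sections of all these dimensions, central or not, are as small as we wish. For $k=2$ the answer depends on the largest area $A(L)$ of a central plane section of $L$:
$$W_2(L)=\infty\ \text{ if } A(L)>2\pi,\qquad W_2(L)<\infty\ \text{ if } A(L)<2\pi.$$
Both alternatives occur when $A(L)=2\pi$ (Theorem \ref{main}).

Taking $L$ to be a ball leads to the hyperbolic slicing problem, which is to estimate
$$V_n(A)=\sup\{\vol_n(K):\ K \text{ is origin-symmetric and convex},\ A(K)\le A\}.$$
We determine $V_n(A)^{1/n}$ up to an absolute factor for all $A$ and $n$ (Theorem \ref{slicing}). The ball is extremal for small $A$. As $A$ increases to $2\pi$, the volume $V_n(A)$ has order $(2\pi-A)^{3-n}$ if $n\ge4$, and $V_3(A)=2\pi\log\frac1{2\pi-A}+O(1)$. We do not obtain the exact value of $V_n(A)$ for all $A$, or a classification of the bodies with $A(L)=2\pi$.

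Our main example is the convex hull of a Cantor-type set at infinity. Rivin \cite{Ri} studied limit sets and sections of convex sets of finite volume, and MacMahon \cite{M} gave Cantor sets whose hulls in $\HH^3$ have infinite volume. The additional task here is to control all sections at once. For upper bounds we integrate around an axis, as Benjamini and Eldan \cite{BE} do for polytopes. Cylinders, which give our lower bound for $V_n$, already appear in \cite{Y1,Y2}.

\section{Hyperbolic geometry}

Throughout, $n\ge3$ and $\HH^n$ has curvature $-1$ and origin $o$; see \cite{Ra} for background. A {\it convex body} is a compact geodesically convex set with non-empty interior. A {\it $k$-plane} is a complete totally geodesic submanifold of dimension $k$. The $k$-planes through $o$ are called {\it central} and form the Grassmannian $G(n,k)$. We write $\kappa_n$ for the volume of the Euclidean unit ball, and $B_r$ for the hyperbolic ball of radius $r$ about $o$.

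In the Klein model $\HH^n$ is the open unit ball, and planes and convexity are Euclidean. The volume element of a central $k$-plane is $(1-|x|^2)^{-(k+1)/2}dx$. The nearest point projection onto a central plane is the Euclidean orthogonal projection, and it does not increase hyperbolic distances. The hyperbolic sine of the signed distance to a hyperplane has the form $l(x)/\sqrt{1-|x|^2}$ with $l$ affine.

In the half-space model, points are pairs $(y,h)\in\RR^d\times(0,\infty)$, where $d=n-1$, and the metric is $(|dy|^2+dh^2)/h^2$. A $k$-plane $F$ is a hemisphere or a vertical half-plane. Its boundary $\partial F\subset\RR^d$ is a sphere or an affine subspace, and we regard the latter as a sphere of infinite radius. If $(y,h)\in F$, then the Euclidean distance from $y$ to $\partial F$ is at most $h$. We take $o=(0,1)$. The reflection in $o$ acts on the boundary by $y\mapsto-y/|y|^2$, and it interchanges the hyperbolic half-space
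$$U=\{|y|^2+h^2\le1\}$$
with the opposite one.

The map $(y,h)\mapsto(y,|y|^2+h^2)$ takes the half-space model to a projective image of the Klein model. Hence, for $X\subset\RR^d$, the convex hull of the ideal points $X\cup\{\infty\}$ consists of all $(y,h)$, $h>0$, such that
\begin{equation}\label{hull}
y=\EE Y,\qquad \EE|Y-y|^2\le h^2
\end{equation}
for some random vector $Y$ taking finitely many values, all in $X$.

We need three more standard formulas. A triangle with base $b$, height $t$ and remaining sides $b_1,b_2$ has area $S$ given by
\begin{equation}\label{triangle}
\tan\frac S2=\frac{\sinh b\,\sinh t}{1+\cosh b+\cosh b_1+\cosh b_2}.
\end{equation}
By Steiner's formula, the $\epsilon$-neighborhood of a compact convex set in $\HH^2$ with area $S$ and perimeter $P$ has area
\begin{equation}\label{steiner}
S\cosh\epsilon+P\sinh\epsilon+2\pi(\cosh\epsilon-1).
\end{equation}
Finally, let $t(x)$ be the distance from $x$ to a line $\ell$. Cylindrical coordinates give
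\begin{equation}\label{axis}
\vol_n(K)=\frac{(n-1)\kappa_{n-1}}2\int_{H\supset\ell}\int_{K\cap H}\sinh^{n-2}t(x)\,dx\,dH,
\end{equation}
where $dx$ is hyperbolic area and $dH$ is the invariant probability measure on the $2$-planes containing $\ell$.

\section{A Cantor set at infinity}

We work in the half-space model. In this section $C$ and $c$ denote positive constants depending only on $n$, and $N$ is an integer that is sufficiently large in terms of $n$. For $j\ge N$ let $a_j\in\RR^d$ be the unit vector in the direction of $(1,j^{-1},\dots,j^{-(d-1)})$. Starting from $h_{N-1}=1$, put
$$\delta_j=j^{-10n},\qquad\lambda_j=\delta_jh_{j-1},\qquad h_j=\delta_j\lambda_j.$$

A {\it node of level} $j\ge N$ is a point
$$v=\sum_{N\le i<j}\sigma_i\lambda_ia_i,\qquad\sigma_i\in\{0,1\},$$
labelled with the number $j$. Its {\it children} are the nodes $v$ and $v+\lambda_ja_j$ of level $j+1$. The nodes form a binary tree. Let $\Lambda\subset\RR^d$ be the set of all nodes, let $\Lambda_v$ be the set of descendants of $v$, and put
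$$X=\Lambda\cup\{-y/|y|^2:\ y\in\Lambda\setminus\{0\}\}.$$
Let $\Omega$ be the convex hull of $X\cup\{\infty\}$. Since $0\in\Lambda$, the set $\Omega$ is origin-symmetric. It is a countable union of closed sets.

If $v$ has level $j$, then
\begin{equation}\label{sep}
|y-v|\le2\lambda_j\ \text{ for } y\in\Lambda_v,\qquad
|y-v|\ge\frac{h_{j-1}}{4\delta_j}\ \text{ for } y\in X\setminus\Lambda_v.
\end{equation}
The first inequality holds because $\sum_{i\ge j}\lambda_i\le2\lambda_j$. For the second, points of $X\setminus\Lambda$ have norm at least $1/(2\delta_N)$, which settles the case $j=N$. If $j>N$, all points of $X\setminus\Lambda_v$ are at distance at least $\lambda_{j-1}/2=h_{j-1}/(2\delta_{j-1})$ from $v$, and $\delta_{j-1}\le2\delta_j$.

\begin{Lem}\label{infinite}
The set $\Omega\cap U$ has infinite volume.
\end{Lem}

\begin{proof}
For $v$ of level $j$, consider the parallelepiped $Z_v=v+\sum_{i=j}^{j+d-1}[0,\lambda_ia_i]$. Its vertices belong to $\Lambda_v$ and its diameter is at most $2\lambda_j$. By (\ref{hull}), $Z_v\times[2\lambda_j,4\lambda_j]\subset\Omega\cap U$. The hyperbolic volume of this product is
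$$c\,|\det(a_j,\dots,a_{j+d-1})|\prod_{i=j}^{j+d-1}\frac{\lambda_i}{\lambda_j}\ge c\,j^{-C},$$
by the formula for the Vandermonde determinant. The $2^{j-N}$ products of level $j$ are disjoint. Now let $j\to\infty$.
\end{proof}

To a node $v$ of level $j$ we assign the {\it piece}
$$P_v=\{(y,h)\in\Omega:\ h_j\le h\le h_{j-1},\ |y-v|\le h+2\lambda_j\}.$$
The pieces cover $\Omega\cap U$. Indeed, if $(y,h)\in\Omega\cap U$, then by (\ref{hull}) some point of $X$ is within $h$ of $y$. This point has norm at most $2$, so it lies in $\Lambda$, and hence in some $\Lambda_v$ of each level. Note also that $|y-v|\le2h_{j-1}$ on $P_v$.

Let $T_v$ be the ideal triangle with vertices $v$, $v+\lambda_ja_j$, $\infty$, and let $\Pi_v$ be its plane. Each piece is almost flat, in the following sense.

\begin{Lem}\label{flat}
Let $v$ have level $j$, and let $(y,h)\in P_v$. Then $T_v$ contains a point $(y',(1+2\delta_j)h)$ with $|y'-y|\le12\delta_jh$. Moreover, for every $k$-plane $F$,
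\begin{align}
\vol_k(P_v\cap F)&\le C\delta_j^{k-2}\log j&&\text{if } k\ge3,\label{piecek}\\
\vol_2(P_v\cap F)&\le\pi+C\delta_j\log j&&\text{if } k=2.\label{piece2}
\end{align}
\end{Lem}

\begin{proof}
Take $Y$ as in (\ref{hull}). If $Y\in\Lambda_v$, let $Y'$ be the child of $v$ from which $Y$ descends. Then $|Y-Y'|\le2\lambda_{j+1}\le2\delta_jh$. If $Y\notin\Lambda_v$, let $Y'=v$. In this case (\ref{sep}) gives $|Y-y|\ge h_{j-1}/(5\delta_j)$, so that
$$|Y'-y|\le|Y-y|,\qquad|Y-Y'|\le2|Y-y|\le10\delta_j|Y-y|^2/h_{j-1}.$$
Consequently $\EE|Y-Y'|\le12\delta_jh$ and $(\EE|Y'-y|^2)^{1/2}\le(1+2\delta_j)h$. By (\ref{hull}) applied to $T_v$, the point $y'=\EE Y'$ has the required properties.

The point just found is within hyperbolic distance $14\delta_j$ of $(y,h)$, and its height lies between $\delta_j\lambda_j$ and $2\lambda_j/\delta_j$. So $P_v$ lies in the $14\delta_j$-neighborhood of the intersection $T'_v$ of $T_v$ with a disc of radius $C\log j$ about its center. An ideal triangle stays within bounded distance of three rays from its center. Therefore $T_v'$ and $P_v$ can be covered by $C\log j$ unit balls centered on $\Pi_v$.

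Take one of these balls and use the Klein model with the same center. The part of $P_v$ in the ball lies in a box with two sides of length $2$ and $n-2$ sides of length $C\delta_j$. The volume of a $k$-dimensional flat section of this box is at most the sum of the volumes of its projections onto the coordinate $k$-planes, which is at most $C\delta_j^{k-2}$. Hyperbolic and Euclidean volumes are comparable in the ball, so (\ref{piecek}) follows.

Now let $k=2$, and let $Q$ be the nearest point projection of $T'_v$ onto $F$. It is convex and has area at most $\pi$. It is covered by $C\log j$ unit discs, each of which contains a part of $\partial Q$ of bounded length. Thus the perimeter of $Q$ is at most $C\log j$. Since $P_v\cap F$ lies in the $14\delta_j$-neighborhood of $Q$, formula (\ref{steiner}) gives (\ref{piece2}).
\end{proof}

The next two lemmas use the choice of the directions $a_j$.

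\begin{Lem}\label{count}
A hyperplane meets at most $2^d$ pieces of each level.
\end{Lem}

\begin{proof}
Let $S$ be the boundary of the hyperplane, and let $r\in(0,\infty]$ be its radius. Call a node $v$ of level $j$ {\it marked} if its Euclidean distance from $S$ is at most $3h_{j-1}$. If the hyperplane meets $P_v$, then $v$ is marked. The parent of a marked node is marked. Call a node a {\it fork} if both its children are marked. It suffices to show that a descending path in the tree contains at most $d$ forks.

Let $v_0,\dots,v_m$ be forks on such a path, with levels $j_0<\dots<j_m$. Choose $z\in S$ within $3h_{j_m}$ of a child of $v_m$. Fix $i$ and write $j=j_i$. By (\ref{sep}), $z$ is within $4h_j$ of one child of $v_i$. Some $z_i\in S$ is within $3h_j$ of the other child. Hence, for one choice of sign,
$$|z_i-z\pm\lambda_ja_j|\le7\delta_j\lambda_j.$$
In particular $2r\ge\lambda_{j_0}/2$. Let $\nu$ be a unit normal to $S$ at $z$. For $i\ge1$,
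$$|\langle\nu,z_i-z\rangle|=\frac{|z_i-z|^2}{2r}\le\frac{8\lambda_j^2}{\lambda_{j_0}}\le8\delta_j\lambda_j,$$
and so $|\langle\nu,a_j\rangle|\le15\delta_j$.

Thus the polynomial $p(s)=\nu_1+\nu_2s+\dots+\nu_ds^{d-1}$ satisfies $|p(1/j)|\le C\delta_j$ for $j=j_1,\dots,j_m$. Let $p_0$ be its leading coefficient, and let $\zeta$ run over its complex roots. Since $|\nu|=1$, we have $|p_0|\prod_\zeta\max(1,|\zeta|)\ge c$. For $0\le s\le1$ we also have $|s-\zeta|\ge\frac12\max(1,|\zeta|)\min(1,|s-\zeta|)$. Therefore
$$|p(s)|\ge c\prod_\zeta\min(1,|s-\zeta|).$$
It follows that, for each $j=j_1,\dots,j_m$, the disc of radius $Cj^{-10}$ about $1/j$ contains a root. These discs are disjoint, so $m\le d-1$.
\end{proof}

Given a $2$-plane $F$, call a node $v$ of level $j$ {\it heavy} if $\vol_2(P_v\cap F)>\delta_j^{1/2}$. Put $\gamma_j=\delta_j^{1/3}$.

\begin{Lem}\label{heavy}
Let $F$ be a $2$-plane.

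{\rm(a)} If $v$ is a heavy node of level $j$, then there is $x\in P_v\cap F$ such that every Euclidean unit vector $(\dot y,\dot h)$ tangent to $F$ at $x$ satisfies $\dist(\dot y,\RR a_j)\le\gamma_j$.

{\rm(b)} There is at most one heavy node.
\end{Lem}

\begin{proof}
(a) One of the unit balls covering $P_v$ contains a subset $Q\subset P_v\cap F$ of area at least $c\delta_j^{1/2}/\log j$. Pick $x\in Q$. For a unit vector $b\perp a_j$, the function $u(y,h)=\langle b,y-v\rangle/h$ is the hyperbolic sine of the signed distance to a hyperplane containing $\Pi_v$. Hence $|u|\le C\delta_j$ on $Q$.

In the Klein model of $F$ centered at $x$, we have $u=l(z)/\sqrt{1-|z|^2}$, where $l$ is affine and $\nabla l$ is the gradient of $u|_F$ at $x$. The set $Q$ lies in the disc $|z|\le\tanh2$ and in the strip $|l|\le C\delta_j$. The lower bound on its area gives $|\nabla l|\le C\delta_j^{1/2}\log j$. The derivative of $u$ along the hyperbolic unit vector $h(\dot y,\dot h)$ equals $\langle b,\dot y\rangle-u\dot h$. Thus $|\langle b,\dot y\rangle|\le C\delta_j^{1/2}\log j\le\gamma_j$, which proves (a).

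(b) Let $S=\partial F$, a circle of radius $r\in(0,\infty]$. Let $v$ be heavy of level $j$, and let $x=(y,t_v)$ be the point from (a), so that $h_j\le t_v\le h_{j-1}$. Let $z_v$ be a point of $S$ nearest to $y$, and let $\tau$ be a unit tangent to $S$ at $z_v$. Then $(\tau,0)$ is tangent to $F$ at $x$. If $r<\infty$, so is the unit vector $\big(\frac{t_v}re,-\sqrt{1-t_v^2/r^2}\big)$, where $e\perp\tau$ is the outer unit normal of $S$ at $z_v$ in the plane of $S$. Applying (a) to both vectors, and using Lemma \ref{flat} and $|z_v-y|\le t_v$, we obtain
\begin{equation}\label{data}
\angle(\tau,a_j)\le2\gamma_j,\qquad t_v\le2\gamma_jr,\qquad\dist(z_v,[v,v+\lambda_ja_j])\le2t_v.
\end{equation}
Here $\angle$ denotes the angle between lines. In particular $|z_v-v|\le3h_{j-1}$. So if $v$ has an ancestor of level $m<j$, then $z_v$ is within $4h_m$ of the child of that ancestor which leads to $v$.

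Suppose that $v$ and $w$ are distinct heavy nodes, of levels $i\le j$.

First let $v$ be an ancestor of $w$. Both $z_v$ and $z_w$ are within $4t_v$ of the line $v+\RR a_i$. If $|z_v-z_w|\le t_v\gamma_i^{-1/2}$, then $|z_v-z_w|\le2r\gamma_i^{1/2}$, so the tangents at these points form an angle of at most $C\gamma_i^{1/2}$. Otherwise the chord $z_vz_w$ forms an angle of at most $C\gamma_i^{1/2}$ with $a_i$, and hence with the tangent at $z_v$. It forms the same angle with the tangent at $z_w$. In either case (\ref{data}) gives $\angle(a_i,a_j)\le C\gamma_i^{1/2}\le Ci^{-5}$. This is impossible, since $\angle(a_i,a_j)\ge c(1/i-1/j)\ge ci^{-2}$.

In the remaining case, $v$ and $w$ have a last common ancestor of level $m<i$. The points $z_v,z_w$ are within $4h_m$ of its two different children, so the chord $z_vz_w$ forms an angle of at most $C\delta_m$ with $a_m$. All the vectors $a_m,a_i,a_j$ are close to the first coordinate vector. Orient the unit tangents at $z_v$ and $z_w$ so that they are close to it as well. Their sum is then parallel to the chord, because $S$ is a circle or a line. By (\ref{data}),
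$$\angle(a_i+a_j,a_m)\le C\gamma_m\le Cm^{-10}.$$
But the ratio of the second coordinate to the first is $1/m$ for $a_m$, and at most $1/(m+1)$ for $a_i+a_j$. So this angle is at least $cm^{-2}$, a contradiction.
\end{proof}

\section{Plane sections}

Put
$$\Phi(A)=\int_0^{A/4}\tan^{n-2}\varphi\,d\varphi\quad\text{for } 0<A<2\pi,$$
and $\Phi(A)=\infty$ for $A\ge2\pi$. If $n=3$, then $\Phi(A)=-\log\cos(A/4)$. If $n\ge4$, then $\Phi(A)$ has order $(2\pi-A)^{3-n}$ as $A\to2\pi$.

\begin{Lem}\label{upper}
Let $K$ be an origin-symmetric convex body. Let $p\in K$ be a point at the largest distance $R$ from $o$, and let $\ell$ be the line $op$. Then
\begin{equation}\label{up}
\vol_n(K)\le2(n-1)\kappa_{n-1}(2\coth R)^{n-2}\int_{H\supset\ell}\Phi(\vol_2(K\cap H))\,dH.
\end{equation}
If $n=3$ and $A(K)\le A<2\pi$, then also
\begin{equation}\label{up3}
\vol_3(K)\le2\pi\log\big(1+2\coth R\,\tan(A/4)\big)+8\pi\coth R.
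\end{equation}
\end{Lem}

\begin{proof}
Fix a $2$-plane $H\supset\ell$ such that $D=K\cap H$ has area $A_H<2\pi$. Let $q\in D$ be at distance $t>0$ from $\ell$ and at distance $\rho\le R$ from $o$. The quadrilateral $Q$ with vertices $\pm p,\pm q$ lies in $D$. It consists of two congruent triangles with base $2R$ and height $t$, whose other sides satisfy $\cosh b_1+\cosh b_2=2\cosh R\cosh\rho$. By (\ref{triangle}),
\begin{equation}\label{quad}
\tan\frac{\vol_2(Q)}4=\frac{\sinh R\,\sinh t}{\cosh R+\cosh\rho}\ge\frac{\sinh t}{2\coth R}.
\end{equation}
All of $Q$ is within distance $t$ of $\ell$. Therefore, for $0<\varphi<\pi/2$,
$$\vol_2\{x\in D:\ \sinh t(x)>2\coth R\,\tan\varphi\}\le\max(A_H-4\varphi,0).$$
Indeed, if this set is non-empty, we can choose $q$ with $\sinh t=2\coth R\tan\varphi$. It follows that
\begin{align*}
\int_D\sinh^{n-2}t(x)\,dx&\le(2\coth R)^{n-2}\int_0^{A_H/4}(A_H-4\varphi)\,d(\tan^{n-2}\varphi)\\
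&=4(2\coth R)^{n-2}\Phi(A_H).
\end{align*}
Now (\ref{axis}) gives (\ref{up}).

For $n=3$, choose $q\in D$ with $t$ maximal. By (\ref{quad}), $\sinh t\le2\coth R\tan(A/4)$, and
$$\vol_2(D\setminus Q)\le2\pi-\vol_2(Q)\le8\coth R/\sinh t.$$
So $D\setminus Q$ contributes at most $8\coth R$ to $\int_D\sinh t(x)\,dx$. The set $Q$ is covered by four right triangles, each having one ideal vertex, one leg along $\ell$, and the other leg of length $t$. Compute in the half-plane with $\ell$ as the vertical axis, where $\sinh t(x)=|y|/h$. Each triangle contributes
$$\int_0^{\tanh t}\int_{\sqrt{1-y^2}}^\infty\frac y{h^3}\,dh\,dy=\frac12\log\cosh t.$$
Since $\cosh t\le1+\sinh t$, formula (\ref{axis}) gives (\ref{up3}).
\end{proof}

\begin{Lem}\label{lower}
For $0<A\le2\pi$ we have $V_n(A)\ge2\kappa_{n-1}\Phi(A)$.
\end{Lem}

\begin{proof}
Fix $0<\varphi<A/4$ and put $s=\sin\varphi$. For small $\omega>0$, consider in the Klein model the cylinder
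$$Z=\{(x',x_n):\ |x'|\le\omega s,\ x_n^2\le1-\omega^2\}.$$
Substituting $x'=\omega y$ and $1-x_n^2=\omega^2w$, and using $|x_n|\le1$, we get
$$\vol_n(Z)\ge\int_{|y|\le s}\int_1^{\omega^{-2}}\frac{dw\,dy}{(w-|y|^2)^{(n+1)/2}}.$$
As $\omega\to0$, the right side tends to $2\kappa_{n-1}\Phi(4\varphi)$. It is therefore enough to show that $A(Z)\le4\varphi+O(\sqrt\omega)$, and then let $\varphi\to A/4$.

A central plane $H$ has an orthonormal basis of the form $e$, $f=e_n\cos\psi+e'\sin\psi$, where $e,e',e_n$ are orthonormal. For $|\xi|\le s$, let $x(\xi)$ be the endpoint of the intersection of $Z$ with the ray $\{\omega\xi e+\zeta f:\ \zeta\ge0\}$. We have $\int_0^{\zeta}(b-z^2)^{-3/2}dz=\zeta/(b\sqrt{b-\zeta^2})$. Taking $b=1-\omega^2\xi^2$ gives
$$\vol_2(Z\cap H)\le\frac2{1-\omega^2}\int_{-s}^s\frac{\omega\,d\xi}{\sqrt{1-|x(\xi)|^2}}.$$
The integrand never exceeds $1/\cos\varphi$. We distinguish three kinds of $\xi$.

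If $x(\xi)$ lies on a base of $Z$, then $1-|x(\xi)|^2=\omega^2(1-\mu^2-\xi^2)$ and $\xi^2\le s^2-\mu^2$, where $\mu^2=(1-\omega^2)\omega^{-2}\tan^2\psi$ does not depend on $\xi$. These $\xi$ contribute at most
$$2\arcsin\sqrt{\frac{s^2-\mu^2}{1-\mu^2}}\le2\varphi$$
to the integral. If $x_n(\xi)^2\le1-\omega$, the integrand is $O(\sqrt\omega)$. For all other $\xi$, the point $x(\xi)$ lies on the lateral surface, so
$$s^2-\xi^2=x_n(\xi)^2\omega^{-2}\tan^2\psi,\qquad1-\omega<x_n(\xi)^2\le1.$$
Then $\xi^2$ lies in an interval of length at most $\omega$, and these $\xi$ form a set of measure at most $2\sqrt\omega$. All the bounds are uniform in $H$.
\end{proof}

The following known result is used only in Theorem \ref{slicing}(c).

\begin{Lem}[\cite{G}, \cite{LLX}]\label{euclid}
Let $M$ be an origin-symmetric convex body in $\RR^n$ with radial function $\rho_M$. If an even function $f\in C(S^{n-1})$ has non-positive integral over every great circle, then $\int_{S^{n-1}}\rho_M^{n-2}f\le0$.
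\end{Lem}

For $n=3$ this expresses Gardner's theorem \cite{G} that $M$ is an intersection body. For $n\ge4$, apply that case to get $\int_{S^{n-1}\cap E}\rho_Mf\le0$ for all $E\in G(n,3)$. Then integrate in $E$, using the theorem of \cite[Section 3]{LLX} that $\rho_M^{n-3}$ is the dual Radon transform of a positive measure on $G(n,3)$.

\section{Main results}

\begin{Prop}\label{example}
Let $n\ge3$ and $\epsilon>0$, and let $\mathcal N$ be a neighborhood of a plane $H_0$ in $G(n,2)$. There is an origin-symmetric convex set $\Omega\subset\HH^n$ of infinite volume such that

{\rm(i)} $\vol_k(\Omega\cap F)\le\epsilon$ for all $k$-planes $F$ and all $3\le k<n$;

{\rm(ii)} $\vol_2(\Omega\cap F)\le2\pi+\epsilon$ for all $2$-planes $F$;

{\rm(iii)} $\vol_2(\Omega\cap H)\le\epsilon$ for all $H\in G(n,2)\setminus\mathcal N$.
\end{Prop}

\begin{proof}
Choose the half-space model so that $H_0$ is the vertical plane over the first coordinate axis, and take the set $\Omega$ of Section 3. Its volume is infinite by Lemma \ref{infinite}. Every $k$-plane $F$ with $k<n$ lies in a hyperplane, so it meets at most $2^d$ pieces of each level. For $k\ge3$, estimate (\ref{piecek}) gives
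$$\vol_k(\Omega\cap U\cap F)\le C\sum_{j\ge N}\delta_j\log j.$$
For $k=2$, the nodes that are not heavy contribute at most $2^d\sum_{j\ge N}\delta_j^{1/2}$. By Lemma \ref{heavy}(b) and (\ref{piece2}), the heavy ones contribute at most $\pi+C\delta_N\log N$. Since $\Omega$ is the union of $\Omega\cap U$ and its reflection, (i) and (ii) hold for large $N$.

A central plane is invariant under this reflection. So for (iii) it remains to show that, for large $N$, a central plane $H$ with a heavy node belongs to $\mathcal N$. Let $x=(y,h)$ be the point from Lemma \ref{heavy}(a). Then $h\le1$, and $|y|\le14\delta_N$ by Lemma \ref{flat}. Moreover, the Euclidean tangent plane $T_xH$ tends to $\mathrm{span}(e_1,e_n)$ as $N\to\infty$, uniformly in $H$.

Let $\Gamma$ be a M\"obius map from the half-space onto the Poincar\'e ball with $\Gamma(o)=0$. It takes central planes into linear subspaces. Hence $\Gamma(H)$ spans $d\Gamma_x(T_xH)$, while $\Gamma(H_0)$ spans $d\Gamma_{(0,h)}(\mathrm{span}(e_1,e_n))$. The differential $d\Gamma$ is continuous and invertible on the compact set $\{|y|\le1,\ 0\le h\le1\}$. So these two subspaces are uniformly close when $N$ is large.
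\end{proof}

\begin{Thm}\label{main}
Let $L$ be an origin-symmetric convex body in $\HH^n$, $n\ge3$.

{\rm(a)} There are origin-symmetric convex bodies $K$ of arbitrarily large volume such that $K\prec_kL$ for all $3\le k<n$ simultaneously.

{\rm(b)} If $A(L)>2\pi$, then these bodies can be chosen to satisfy $K\prec_2L$ as well.

{\rm(c)} If $A(L)<2\pi$, then $W_2(L)<\infty$.

{\rm(d)} Among the bodies with $A(L)=2\pi$, some have $W_2(L)=\infty$ and some have $W_2(L)<\infty$.
\end{Thm}

A thin neighborhood of a central disc of area greater than $2\pi$ satisfies the hypothesis of (b). Thus, for every $\epsilon>0$, there is a single pair $K,L$ with $K\prec_kL$ for all $2\le k<n$, and with $\vol_n(L)<\epsilon$, $\vol_n(K)>1/\epsilon$.

\begin{proof}
(a), (b) The volumes of central sections of $L$ are positive and depend continuously on the plane. Choose $\epsilon>0$ smaller than all of them. In case (b), also arrange that $\vol_2(L\cap H)\ge2\pi+\epsilon$ for all $H$ in a neighborhood $\mathcal N$ of a plane $H_0$ of maximal section. The set $\Omega$ from Proposition \ref{example} then has the required smaller sections. It contains compact sets of arbitrarily large volume. Let $K$ be the convex hull of such a set and its reflection.

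(c) If $K\prec_2L$, then either $K\subset B_1$, or (\ref{up}) applies with $R\ge1$ and integrand at most $\Phi(A(L))$.

(d) The ball $B_r$ with $\cosh r=2$ has $A(B_r)=2\pi$, and $W_2(B_r)=V_n(2\pi)=\infty$ by Lemma \ref{lower}.

For the other case, write $x=(x',x'')\in\RR^2\times\RR^{n-2}$ in the Klein model, and let
$$L=\{|x'|+2|x''|\le\sqrt3/2\}.$$
Its section by $H_0=\RR^2$ has area $2\pi$. Its hyperbolic radial function $\rho$ satisfies $\tanh\rho(\theta)\le\frac{\sqrt3}2(1+|\theta''|)^{-1}$, so $\cosh\rho(\theta)\le2-c|\theta''|$ for some $c>0$. If $u,\theta$ is an orthonormal basis of $H$, then
$$\vol_2(L\cap H)=\int_{S^{n-1}\cap H}(\cosh\rho-1)\le2\pi-c\,(|u''|^2+|\theta''|^2)^{1/2}.$$
In particular $A(L)=2\pi$.

Now let $K\prec_2L$ with $R\ge1$, and let $u$ be the direction of the line $\ell$ in Lemma \ref{upper}. Choose an orthonormal basis $e,e^*$ of $H_0$ with $e\perp u$. Writing $P_H$ for the orthogonal projection onto $H$, we have
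$$|u'|^2+|\theta'|^2=|P_He|^2+|P_He^*|^2\le\langle\theta,e\rangle^2+1.$$
Therefore $\vol_2(K\cap H)\le2\pi-c\sin\angle(\theta,e)$. For every $n\ge3$ and $0<\eta<2\pi$ we have $\Phi(2\pi-\eta)\le C_n\eta^{5/2-n}$. The function $(\sin\angle(\theta,e))^{5/2-n}$ is integrable over the $(n-2)$-dimensional unit sphere of $u^\perp$, with integral independent of $u$. So (\ref{up}) bounds $\vol_n(K)$ by a constant depending only on $n$.
\end{proof}

\begin{Thm}\label{slicing}
Let $n\ge3$. Then $V_n(A)$ is finite if and only if $A<2\pi$. Moreover:

{\rm(a)} There are absolute constants $c,C>0$ such that, for $0<A<2\pi$,
$$c^n\kappa_nA^{1-n/2}\Phi(A)\le V_n(A)\le C^n\kappa_nA^{1-n/2}\Phi(A).$$

{\rm(b)} $V_3(A)=2\pi\log\frac1{2\pi-A}+O(1)$ as $A$ increases to $2\pi$.

{\rm(c)} There is $r_0(n)>0$ such that, for $r\le r_0(n)$, the relation $K\prec_2B_r$ implies $\vol_n(K)\le\vol_n(B_r)$. Thus the ball is extremal for small $A$.
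\end{Thm}

\begin{proof}
Lemma \ref{lower} shows that $V_n(A)=\infty$ for $A\ge2\pi$. Let $A<2\pi$, and define $r$ by $2\pi(\cosh r-1)=A$, so that $A(B_r)=A$. Both $r$ and $\tanh r$ are comparable to $\sqrt A$, with absolute constants. We will also use $1/2\le\kappa_{n-1}/\kappa_n\le n/2$.

(a) Let $A(K)\le A$. If $R\ge r$, apply (\ref{up}) to $K$. Otherwise $K\subset B_r$, and we apply it to $B_r$. In both cases
$$\vol_n(K)\le2(n-1)\kappa_{n-1}(2\coth r)^{n-2}\Phi(A),$$
which gives the upper bound. For $A\ge\pi$ the lower bound follows from Lemma \ref{lower}. For $A\le\pi$ it follows from $V_n(A)\ge\vol_n(B_r)\ge\kappa_nr^n$ and $\Phi(A)\le A^{n-1}$.

(b) Combine Lemma \ref{lower} with (\ref{up3}), noting that bodies with $R\le1$ have bounded volume.

(c) Let $K\prec_2B_r$. As $r\to0$, we have $\Phi(A)=(1+o(1))(\pi r^2/4)^{n-1}/(n-1)$. If $R\ge8r$, then (\ref{up}) gives
$$\vol_n(K)\le(1+o(1))\frac{\pi n}4\Big(\frac\pi{16}\Big)^{n-2}\kappa_nr^n.$$
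This is less than $\vol_n(B_r)$ for small $r$, since $\frac{\pi n}4(\frac\pi{16})^{n-2}<\frac12$.

Suppose that $R\le8r$. Following the method of \cite{Z} and \cite{Y2}, we use a one-dimensional inequality. For $0\le x\le8$ put
$$G_r(x)=r^{-n}\int_r^{rx}\big[(\cosh r\,\tanh(rx))^{n-2}-\sinh^{n-2}s\big]\sinh s\,ds.$$
Then $G_r(1)=G_r'(1)=0$. As $r\to0$, the functions $G_r$ converge in $C^2[0,8]$ to
$$g(x)=\int_1^x(x^{n-2}-s^{n-2})s\,ds.$$
Since $g(x)>0$ for $x\ne1$ and $g''(1)=n-2>0$, we have $G_r\ge0$ on $[0,8]$ for small $r$. Let $\rho$ be the hyperbolic radial function of $K$. Taking $x=\rho(\theta)/r$ and integrating, we obtain
\begin{align*}
\vol_n(K)-\vol_n(B_r)&=\int_{S^{n-1}}\int_r^{\rho(\theta)}\sinh^{n-1}s\,ds\,d\theta\\
&\le\cosh^{n-2}r\int_{S^{n-1}}\tanh^{n-2}\rho\,(\cosh\rho-\cosh r)\,d\theta.
\end{align*}
The relation $K\prec_2B_r$ says that $\cosh\rho-\cosh r$ has non-positive integral over every great circle. In the Klein model, $K$ is a Euclidean convex body with radial function $\tanh\rho$. By Lemma \ref{euclid} the last integral is non-positive.
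\end{proof}

\begin{Rmk}\rm
If symmetry is dropped and all $2$-planes are allowed, the threshold becomes $\pi$. The proof of Proposition \ref{example} shows that the convex set $\Omega\cap U$ has infinite volume and plane sections of area at most $\pi+\epsilon$. Conversely, let $K$ be a convex body of diameter $b\ge1$ whose plane sections all have area at most $A<\pi$. Let $\ell$ be the line through the endpoints of a diameter. By (\ref{triangle}), $\sinh t(x)\le4\coth b\,\tan(A/2)$ on $K$. Then (\ref{axis}) bounds $\vol_n(K)$ in terms of $n$ and $A$.
\end{Rmk}

\end{document}
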